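\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cl}{\operatorname{Cl}}

\title{Contact non-squeezing from squeezing and Brouwer's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eliashberg, Kim and Polterovich discovered that a prequantized ball of
integer capacity in $\R^{2n}\times S^1$ cannot be squeezed into the
cylinder of the same capacity, whereas for $n\ge2$ balls of capacity less
than one can be squeezed at will. How much machinery does this dichotomy
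require? We give a short, self-contained proof of both statements. The
Fourier truncation of a Hamiltonian flow, acting on loops, conserves
symplectic area exactly. Together with Brouwer's theorem, this shows that a
large ball cannot be made arbitrarily thin. The squeezing theorem, which we
obtain by iterating one explicit map, turns this crude obstruction into the
sharp one. We use no pseudoholomorphic curves, Floer homology, generating
functions, sheaves or critical point theory.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Squeezing and non-squeezing}

Let $V=\C^n\times S^1$, where $S^1=\R/\Z$. Give $V$ the contact structure
$\ker(dt-\alpha)$, where $\alpha=\frac12\sum_j(p_j\,dq_j-q_j\,dp_j)$ and
$z_j=p_j+iq_j$. The prequantized ball and cylinder of capacity $R>0$ are
\[
\hB(R)=\{\pi|z|^2<R\}\times S^1,\qquad
\hC(R)=\{\pi|z_1|^2<R\}\times S^1 .
\]
Denote by $\cG$ the group of compactly supported contactomorphisms of $V$,
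and by $\cG_0\subset\cG$ the subgroup of time-one maps of compactly
supported contact isotopies. A bounded domain $U$ is \emph{squeezed} into
$U'$ by $\phi\in\cG_0$ if $\phi$ maps its closure $\Cl U$ into $U'$.

Our purpose is to give elementary proofs of the following two results of
Eliashberg, Kim and Polterovich. The first is \cite[Theorem 1.2]{EKP}, and
the second combines \cite[Theorems 1.3 and 1.6]{EKP}.

\begin{thm}[Non-squeezing]\label{nonsq}
Let $n\ge1$, and let $R_2\le m\le R_1$ with $m$ a positive integer. No
element of $\cG$ maps $\Cl\hB(R_1)$ into $\hC(R_2)$.
\end{thm}

\begin{thm}[Squeezing]\label{sq}
Let $n\ge2$. For every compact set $K\subset\hC(1)$ and every $\e>0$ there
is $\phi\in\cG_0$ with $\phi(K)\subset\hB(\e)$. In particular, $\hB(R_1)$
can be squeezed into $\hB(R_2)$ whenever $R_1,R_2<1$.
\end{thm}

In \cite{EKP}, Theorem~\ref{nonsq} is proved with cylindrical contact
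homology, and Theorem~\ref{sq} with a positive contractible loop of
contactomorphisms of $S^{2n-1}$. Non-squeezing in dimension three goes back
to Eliashberg \cite{El}. Non-squeezing at integer scales was later reproved
by Sandon \cite{Sa} with generating functions, by Albers and Merry \cite{AM}
with Rabinowitz Floer homology, and by Cant and Uljarevi\'c \cite{CU} with a
local version of symplectic homology. For squeezing a ball into itself, it
was extended to all capacities $R\ge1$ by Chiu \cite{Ch} and Fraser
\cite{Fr}; see also \cite{FSZ} and the survey \cite{Ul}. Each of the
higher-dimensional proofs constructs a homological or spectral invariant,
establishes its invariance and monotonicity, and evaluates it on model
domains.

We construct no invariant. The only rigidity statement that we prove
directly is the following weak one.

\begin{thm}[Weak non-squeezing]\label{weak}
For every $R>1$ there is $\e>0$ such that no element of $\cG_0$ maps
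$\hB(R)$ into $\hB(\e)$.
\end{thm}

This is enough: by Theorem~\ref{sq}, a compact set that fits into $\hC(1)$
can be moved into every $\hB(\e)$. Thus the flexible half of the dichotomy
supplies the sharp constant in the rigid half.

\subsection{Preliminaries}\label{prelim}

We need three standard constructions.

\smallskip\noindent\emph{Cutting off.}
Let $\psi_s\colon U\to V$, $s\in[0,1]$, be a smooth family of contact
embeddings of an open set $U\subset V$, with $\psi_0$ the inclusion. On any
compact set $K\subset U$, the map $\psi_1$ agrees with an element of
$\cG_0$. To see this, multiply the contact Hamiltonian of the family by a
cut-off function equal to $1$ near $\{(s,\psi_s(a)):s\in[0,1],\,a\in K\}$.

\smallskip\noindent\emph{Translations.}
For $c\in\C^n$, the map
$\tau_c(z,t)=\bigl(z+c,\;t+\tfrac12\operatorname{Im}\sum_j\bar c_jz_j\bigr)$
preserves $dt-\alpha$.

\smallskip\noindent\emph{Homogeneous lifts.}
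Write points of $\C^{n+1}=\C^n\times\C$ as $(z,w)$, and let $\lambda$ be the
analogue of $\alpha$ on $\C^{n+1}$. The diffeomorphism
\[
V\times(0,\infty)\to\{w\ne0\},\qquad
(z,t,r)\mapsto r\,\bigl(z,\;\pi^{-1/2}e^{-2\pi it}\bigr),
\]
pulls $\lambda$ back to $r^2(\alpha-dt)$. It identifies $V$ with the space
of rays in $\{w\neq0\}$. The domains $\hB(R)$ and $\hC(R)$ correspond to the
open cones
\[
\Gamma(R)=\{|z|^2<R|w|^2\}\qquad\text{and}\qquad\{|z_1|^2<R|w|^2\}.
\]

Let $\phi_s$ be a compactly supported contact isotopy from the identity to
$\phi$, and write $\phi_s^*(\alpha-dt)=e^{2f_s}(\alpha-dt)$. The maps
$\Phi_s(a,r)=(\phi_s(a),e^{-f_s(a)}r)$, $a\in V$, preserve $\lambda$ and
commute with positive dilations. By Cartan's formula, they are generated by
the vector field
\[
X_s=i\nabla G_s,\qquad\text{where } G_s=\lambda(X_s).
\]
The function $G_s$ is homogeneous of degree two and vanishes outside some
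cone $\Gamma(R_0)$ independent of $s$. Extend it by zero to $\{w=0\}$. It
is then smooth away from the origin, and its second derivatives are bounded
because they are homogeneous of degree zero. Hence $G_s$ is $C^1$ on
$\C^{n+1}$, and
\begin{equation}\label{field}
X_s \text{ is $L$-Lipschitz},\qquad
X_s(cx)=cX_s(x)\ \text{ for } c\ge0,\qquad
X_s=0 \text{ on }\{w=0\},
\end{equation}
with $L$ independent of $s$. Thus $\Phi_s$ extends to a positively
homogeneous homeomorphism of $\C^{n+1}$. We call $\Phi=\Phi_1$ the
\emph{lift} of $\phi$.

\subsection{Two cones of loops}\label{loops}

Let $E=L^2(S^1,\C^{n+1})$, regarded as a real Hilbert space. We write a loop
as $x=(z,w)=\sum_k\hat x(k)e^{2\pi ik\theta}$ and put
\[
A(x)=\sum_{k\in\Z}k\,|\hat x(k)|^2 .
\]
For a smooth loop, $\pi A(x)=\int_x\lambda$ is its symplectic area. Split
$E$ as the orthogonal sum of
\begin{align*}
E^-&=\{(z,w):\ z\text{ has only frequencies }k\le-1,
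      \text{ and $w$ only frequencies }k\le0\},\\
E^+&=\{(z,w):\ z\text{ has only frequencies }k\ge0,
      \text{ and $w$ only frequencies }k\ge1\}.
\end{align*}
Then $A\le0$ on $E^-$ and $A\ge0$ on $E^+$. The constant loops have been
distributed so that
\begin{equation}\label{null}
x\in E^+\text{ and }A(x)=0\quad\Longrightarrow\quad
x\text{ is a constant loop in }\{w=0\}.
\end{equation}
Let $e_1,\dots,e_n$ be the standard basis of $\C^n$, and put
\[
u=(0,\,e^{2\pi i\theta})\in E^+,\qquad v=(e^{-2\pi i\theta}e_1,\,0)\in E^-.
\]
Define two cones in $E$ by
\[
\cX=\{x\in E^-\oplus\R u:\ A(x)\ge0\},\qquad
\cY=\{y\in E^+\oplus\R v:\ A(y)\le0\}.
\]
On each of these two subspaces, all terms of the series $A$ but one have the
same sign, so the inequalities make sense.

\begin{thm}[Intersection]\label{inter}
Let $\Phi$ be the lift of an element of $\cG_0$. There is a non-zero loop
$x\in\cX$ with $\Phi\circ x\in\cY$.
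\end{thm}

The next lemma says that loops in $\cX$ spend some time in every ball of
capacity greater than one, while loops in $\cY$ spend no time on the core
$\{z=0\}$ of that ball.

\begin{lemma}\label{cones}\leavevmode
\begin{itemize}
\item[(i)] The cones $\cX$ and $\cY$ are closed, and their intersections
with the unit sphere of $E$ are compact.
\item[(ii)] If $0\neq x\in\cX$ and $R>1$, then $x(\theta)\in\Gamma(R)$ for
all $\theta$ in a set of positive measure.
\item[(iii)] If $0\ne y=(z,w)\in\cY$, then $z(\theta)\neq0$ for almost
every $\theta$.
\end{itemize}
\end{lemma}

Both statements are proved in Section~\ref{trunc}. Granting them and
Theorem~\ref{sq}, we now prove the two non-squeezing theorems.

\begin{proof}[Proof of Theorem~\ref{weak}]
Suppose that for every $j\ge1$ some $\phi_j\in\cG_0$ maps $\hB(R)$ into
$\hB(1/j)$. Its lift, denoted here by $\Phi^{(j)}$, maps $\Gamma(R)$ into
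$\Gamma(1/j)$. By Theorem~\ref{inter} and homogeneity, there are unit
vectors $x_j\in\cX$, $y_j\in\cY$ and numbers $c_j>0$ with
$\Phi^{(j)}\circ x_j=c_jy_j$. By Lemma~\ref{cones}(i), we may pass to a
subsequence along which $x_j$ and $y_j$ converge, in $E$ and almost
everywhere, to unit vectors $x\in\cX$ and $y\in\cY$.

Let $\theta$ be a point of convergence with $x(\theta)\in\Gamma(R)$. Since
$\Gamma(R)$ is open, for large $j$ we have $x_j(\theta)\in\Gamma(R)$, and
hence $y_j(\theta)\in\Gamma(1/j)$. Therefore the $z$-component of
$y(\theta)$ is zero. By Lemma~\ref{cones}(ii), such points $\theta$ form a
set of positive measure. This contradicts Lemma~\ref{cones}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonsq}]
Suppose that the theorem fails. Then some $\phi\in\cG$ maps $\Cl\hB(m)$ into
$\hC(m)$. We make three reductions.

\emph{We may assume that $\phi\in\cG_0$.} Let $S$ be the support of $\phi$,
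and choose $c\in\C^n$ so large that $\tau_c(S)$ misses $\Cl\hB(m)$. The
commutators $\phi\,\tau_{sc}\,\phi^{-1}\tau_{sc}^{-1}$, $s\in[0,1]$, form a
compactly supported contact isotopy starting at the identity. Its time-one
map agrees with $\phi$ on $\Cl\hB(m)$.

\emph{We may assume that $m=1$.} As in \cite[Section 1.8]{EKP}, lift the
isotopy through the finite covering $(z,t)\mapsto(\sqrt m\,z,mt)$. This
covering multiplies $dt-\alpha$ by $m$, and the preimages of $\hB(m)$ and
$\hC(m)$ are $\hB(1)$ and $\hC(1)$.

\emph{We may assume that $n\ge2$.} If $n=1$, let $\Phi_s$ act on the
coordinates $(z_1,w)$ of $\{(z_1,z_2,w):w\ne0\}$, leaving $z_2$ fixed. This
isotopy preserves $\lambda$ and commutes with dilations, so it descends to a
contact isotopy of $\C^2\times S^1$. Its time-one map takes
$\{|z_1|\le|w|\}$ into $\{|z_1|<|w|\}$, and hence $\Cl\hB(1)$ into
$\hC(1)$. Now cut off.

By compactness, there is $R>1$ such that $K=\phi(\Cl\hB(R))$ still lies in
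$\hC(1)$. By Theorem~\ref{sq}, for every $\e>0$ some $\psi\in\cG_0$ maps $K$
into $\hB(\e)$. Then $\psi\phi\in\cG_0$ maps $\hB(R)$ into $\hB(\e)$,
contrary to Theorem~\ref{weak}.
\end{proof}

\subsection{A guide for the reader}

It remains to prove Theorem~\ref{sq}, in Section~\ref{twist}, and
Lemma~\ref{cones} and Theorem~\ref{inter}, in Section~\ref{trunc}. These two
sections are independent of each other. Section~\ref{disc} describes the
scope of the method.

Several ingredients are borrowed. The twisting maps and the contraction of a
unitary loop in Section~\ref{twist} come from
\cite[Proposition 2.1 and Lemma 3.2]{EKP}, and \cite[Section 3.6]{EKP}
already applies a twist after a translation. Our change is to iterate that
twist, which removes the need for a positive contractible loop. Homogeneous
Hamiltonians on $\C^{n+1}$ are the setting of Givental \cite{Gi}. Splitting
loops by the sign of the frequency and adding one extra direction is the
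linking geometry of Benci and Rabinowitz \cite{BR}, which underlies the
capacities of Ekeland, Hofer and Zehnder \cite{EH,HZ}. There it is applied
to the gradient flow of an action functional; here we transport the loops by
the given isotopy instead. Fourier truncation and its conservation laws are
familiar from Hamiltonian PDE, where Kuksin \cite{Ku} and Bourgain \cite{Bo}
used truncation to carry non-squeezing to infinite dimensions. Sukhov and
Tumanov \cite{ST} derived Gromov's theorem \cite{Gr} from a fixed point
theorem by another route, solving a Beltrami-type equation. The commutator
trick above is a standard device for diffeomorphism groups. To our
knowledge, Theorem~\ref{inter} with its proof, and the use of squeezing to
sharpen non-squeezing, are new.

\section{Squeezing by an iterated twist}\label{twist}

\subsection{Twisting maps}

To a smooth loop $g\colon S^1\to U(n)$ we attach the function
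$H_g(z,t)=\alpha_{g_tz}(\dot g_tz)$, which is a quadratic form in $z$. Since
unitary maps preserve $\alpha$, the product rule gives
\begin{equation}\label{product}
H_{gg'}(z,t)=H_{g'}(z,t)+H_g(g'_tz,t).
\end{equation}

\begin{lemma}\label{embedding}
The map
\[
T_g(z,t)=\Bigl(\frac{g_tz}{\sqrt{1+H_g(z,t)}},\;t\Bigr)
\]
is a contact embedding of $\{H_g>-1\}$ into $V$.
\end{lemma}

\begin{proof}
The map $(z,t)\mapsto g_tz$ pulls $\alpha$ back to $\alpha+H_g\,dt$.
Multiplying a map to $\C^n$ by a positive function $c$ multiplies the
pull-back of $\alpha$ by $c^2$. Hence
\[
T_g^*(dt-\alpha)=dt-\frac{\alpha+H_g\,dt}{1+H_g}=\frac{dt-\alpha}{1+H_g}.
\]
For fixed $t$, the map $z\mapsto z/\sqrt{1+H_g(z,t)}$ has the inverse
$z\mapsto z/\sqrt{1-H_g(z,t)}$. So $T_g$ is an embedding.
\end{proof}

\subsection{Proof of Theorem~\ref{sq}}

Let $b_t\in U(n)$ multiply $z_1$ by $e^{2\pi it}$ and fix the other
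coordinates, so that $H_b=\pi|z_1|^2$. Let $\rho_s\in U(n)$ be the real
rotation of the pair $(z_1,z_2)$ through the angle $\pi s/2$. Consider the
loops $g^s_t=\rho_s^{-1}b_t\rho_sb_t^{-1}$, $s\in[0,1]$. By \eqref{product},
\[
H_{g^s}(z,t)=\pi\bigl|(\rho_sb_t^{-1}z)_1\bigr|^2-\pi|z_1|^2
\ \ge\ -\pi|z_1|^2 .
\]
Thus all the maps $T_{g^s}$ are defined on $\hC(1)$. They form a family of
contact embeddings joining the inclusion to $T=T_{g^1}$. Explicitly,
\[
T(z,t)=\Bigl(\frac{(e^{-2\pi it}z_1,\;e^{2\pi it}z_2,\;z_3,\dots,z_n)}
{\sqrt{1+h(z)}},\;t\Bigr),\qquad h(z)=\pi|z_2|^2-\pi|z_1|^2 .
\]

Let $D=\hC(1)\cap\{h>0\}$. On $D$, the map $T$ multiplies every $|z_j|$ by
the same factor $(1+h)^{-1/2}<1$. So $T(D)\subset D$, and
$h\circ T=h/(1+h)$. By induction, $T^k$ multiplies every $|z_j|$ by
$(1+kh)^{-1/2}$.

Now let $K\subset\hC(1)$ be compact. For large $c>0$, the compact set
$K'=\tau_{ce_2}(K)$ lies in $D$. On $K'$ the function $h$ has a positive
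lower bound and $|z|$ is bounded, so $T^k(K')\subset\hB(\e)$ for large $k$.
By cutting off, $\tau_{ce_2}$ agrees on $K$ with an element of $\cG_0$, and
so does $T$ on each of the compact sets $K',T(K'),\dots,T^{k-1}(K')$. The
composition of these $k+1$ elements maps $K$ into $\hB(\e)$. \qed

\section{Truncated flows on the loop space}\label{trunc}

\subsection{Proof of Lemma~\ref{cones}}

For $x=(z,w)\in E^-\oplus\R u$ and $y=(z',w')\in E^+\oplus\R v$, the
conditions $x\in\cX$ and $y\in\cY$ read
\begin{equation}\label{bounds}
\sum_{k<0}|k|\,|\hat x(k)|^2\le|\hat w(1)|^2
\qquad\text{and}\qquad
\sum_{k>0}k\,|\hat y(k)|^2\le|\hat z'(-1)|^2 .
\end{equation}
These conditions are closed, by Fatou's lemma. They also show that for a
unit vector in either cone, the frequencies $|k|>N\geq1$ contribute at most
$1/N$ to the square of the norm. This proves (i).

Since $z$ has only negative frequencies, the first inequality in
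\eqref{bounds} gives $\|z\|\le\|w\|$. If $x\ne0$ and $R>1$, it follows that
$\int(R|w|^2-|z|^2)\,d\theta>0$. This proves (ii).

In the same way, the second inequality gives $\|w'\|\le\|z'\|$. If
$y\neq0$, then some coordinate of $z'$ is non-zero in $L^2$. After
multiplication by a power of $e^{2\pi i\theta}$, this coordinate takes the
form $f=\sum_{k\ge0}a_ke^{2\pi ik\theta}$ with $a_0\ne0$. By the uniqueness
theorem of F.~and M.~Riesz, such a function is non-zero almost everywhere,
which proves (iii).

We recall the reason. The partial sums $f_N$ are boundary values of
holomorphic polynomials, so subharmonicity gives
$\log|a_0|\le\int\log|f_N|\le\int\log(\delta+|f_N|)$ for every $\delta>0$.
Letting $N\to\infty$, we obtain $\log|a_0|\le\int\log(\delta+|f|)$. If $f$
vanished on a set of measure $\mu>0$, the right-hand side would be at most
$\mu\log\delta+\delta+\|f\|$, which tends to $-\infty$ as $\delta\to0$. \qed

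\subsection{Conservation of area}

Fix $\phi\in\cG_0$, and let $\Phi_s$, $X_s$ and $G_s$ be as in
Section~\ref{prelim}. For $N\ge1$, let $E_N\subset E$ be the
finite-dimensional space of loops with frequencies $|k|\le N$, and let $P_N$
be the orthogonal projection onto it. Consider the ordinary differential
equation
\begin{equation}\label{ode}
\frac{dx}{ds}=P_N(X_s\circ x),\qquad x\in E_N .
\end{equation}
By \eqref{field}, the right-hand side is $L$-Lipschitz in $x$ for the norm
of $E$. So \eqref{ode} generates an isotopy $\Psi^N_s$, $s\in[0,1]$, of
homeomorphisms of $E_N$. Again by \eqref{field}, these homeomorphisms are
positively homogeneous and fix every constant loop in $\{w=0\}$.

\begin{lemma}\label{area}
$A\circ\Psi^N_s=A$ on $E_N$.
\end{lemma}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the real scalar product of $\C^{n+1}$,
and write $\dot x=dx/d\theta$. On $E_N$ we have
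$A(x)=\frac1{2\pi}\int\langle\dot x,ix\rangle\,d\theta$, and so
$dA_x(\eta)=\frac1\pi\int\langle\dot x,i\eta\rangle\,d\theta$. Take
$\eta=P_N(i\nabla G_s\circ x)$. The projection $P_N$ commutes with $i$, and
it drops out of the integral because $\dot x\in E_N$. Therefore, along a
solution of \eqref{ode},
\[
\frac{d}{ds}A(x)
=-\frac1\pi\int_{S^1}\langle\dot x,\nabla G_s(x)\rangle\,d\theta
=-\frac1\pi\int_{S^1}\frac{d}{d\theta}\,G_s(x(\theta))\,d\theta=0 .
\qedhere
\]
\end{proof}

\begin{lemma}\label{limit}
If $x_N\in E_N$ and $x_N\to x$ in $E$ along a sequence $N\to\infty$, then
$\Psi^N_1(x_N)\to\Phi\circ x$ in $E$ along that sequence.
\end{lemma}

\begin{proof}
Put $y_s=\Phi_s\circ x$. By \eqref{field} we have $\|y_s\|\le e^L\|x\|$ and
$y_s=x+\int_0^sX_\sigma\circ y_\sigma\,d\sigma$ in $E$. Comparing this with
\eqref{ode}, we see that $d_N(s)=\|\Psi^N_s(x_N)-y_s\|$ satisfies
\[
d_N(s)\le\|x_N-x\|+\delta_N+L\int_0^sd_N(\sigma)\,d\sigma,\qquad
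\delta_N=\int_0^1\|(1-P_N)(X_\sigma\circ y_\sigma)\|\,d\sigma .
\]
By dominated convergence, $\delta_N\to0$. Gronwall's inequality now gives
$d_N(1)\le e^L(\|x_N-x\|+\delta_N)\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{inter}}

Fix $N\geq 1$. Let $E_N^-=E_N\cap E^-$, and let $Q\colon E\to E^-$ be the
orthogonal projection, whose kernel is $E^+$. For $\eta\in E^-_N$ put
\[
\iota(\eta)=\eta+\sqrt{-A(\eta)}\;u .
\]
Then $Q\iota(\eta)=\eta$ and $A(\iota(\eta))=0$. In particular,
$\iota(\eta)\in\cX$. Consider the continuous family of maps
\[
F_s=Q\circ\Psi^N_s\circ\iota\colon E_N^-\to E_N^-,\qquad s\in[0,1],
\]
which starts at the identity.

We claim that $F_s(\eta)=0$ only for $\eta=0$. Indeed, suppose that
$F_s(\eta)=0$. Then $y=\Psi_s^N(\iota(\eta))$ lies in $E^+$, and $A(y)=0$ by
Lemma~\ref{area}. By \eqref{null}, $y$ is a constant loop in $\{w=0\}$. The
homeomorphism $\Psi^N_s$ fixes such loops, so $\iota(\eta)=y$ and
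$\eta=Qy=0$.

Thus $F_1/\|F_1\|$ is a self-map of the unit sphere of $E^-_N$ that is
homotopic to the identity. By Brouwer's theorem, a sphere is not
contractible, so this map is onto. Choose $\eta\neq0$ such that $F_1(\eta)$
is a multiple of $v$, and put $x_N=\iota(\eta)/\|\iota(\eta)\|$. Then $x_N$
is a unit vector in $\cX$. The loop $\Psi_1^N(x_N)$ lies in
$E^+\oplus\R v$, and it has zero area by Lemma~\ref{area}. Hence
$\Psi^N_1(x_N)\in\cY$.

By Lemma~\ref{cones}(i), a subsequence of $(x_N)$ converges to a unit vector
$x\in\cX$. By Lemma~\ref{limit}, the loop $\Phi\circ x$ is a limit of
elements of the closed set $\cY$, and so belongs to it. \qed

\section{Discussion}\label{disc}

\subsection{The threshold}

The number $1$ arises twice. On the rigid side it is the constant in the
Wirtinger-type inequality $\|z\|\le\|w\|$ on $\cX$. On the flexible side it
comes from the bound $H_{g^s}\ge-\pi|z_1|^2$. Compactness of the support
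enters Theorem~\ref{inter} through \eqref{field}: the lift is Lipschitz and
fixes the hyperplane $\{w=0\}$, and this makes the degree argument work.

\subsection{Two consequences}

Gromov's theorem was not used above, and its Hamiltonian version follows. A
compactly supported Hamiltonian isotopy of $\C^n$ lifts to a compactly
supported contact isotopy of $V$. So, by Theorem~\ref{nonsq} and scaling, it
cannot take $\{\pi|z|^2\le R\}$ into $\{\pi|z_1|^2<R\}$.

The first reduction in the proof of Theorem~\ref{nonsq} applies to any
compact set: on it, every element of $\cG$ agrees with an element of
$\cG_0$. Hence, for bounded domains in $V$, squeezing by a compactly
supported contactomorphism and squeezing by an isotopy are equivalent. The
two notions are kept apart in \cite{Fr,FSZ,Ul}.

\subsection{What is not covered}

We have not reproved the refinement \cite[Theorem 1.5]{EKP}, on
contactomorphisms preserving a larger ball, nor the orderability results of
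that paper. Our argument also does not give the theorem of Chiu and Fraser
\cite{Ch,Fr} for non-integer capacities. Their proofs use the cyclic
symmetry of finite covers of $V$, which the squeezing of
Section~\ref{twist} does not respect. It would be interesting to know
whether an equivariant form of Theorem~\ref{inter} can reach that result.

\end{document}
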